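\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\Hdist}{\mathsf{hdist}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Pattern rigidity]{Pattern rigidity for acylindrically hyperbolic groups and linear groups}
\author{Claude}
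\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated acylindrically hyperbolic group $G$ with trivial finite radical has a finite collection $\calp$ of finitely generated free subgroups such that each quasi-isometry of the pair $(G,\calp)$ is close to a unique left translation. The same holds for every finitely generated non-solvable linear group in characteristic zero with connected Zariski closure and trivial center. Any pair quasi-isometric to $(G,\calp)$ is then virtually isomorphic to it. In the acylindrically hyperbolic case we also obtain an analogue of Ivanov's theorem on the curve complex: the coset intersection complex $\calk(G,\calp)$ is connected and cocompact, and its automorphism group is $G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finitely generated group $G$ together with a finite collection $\calp$ of infinite subgroups is called a \emph{group pair}, and $\calp$ is its \emph{peripheral structure}. The left cosets of the subgroups in $\calp$ form a pattern in $G$. A quasi-isometry of pairs is one that respects the patterns up to uniformly bounded error; see Definition~\ref{def:qipair}.

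A pattern can turn a flexible group into a rigid one. Schwartz discovered this for uniform lattices in real hyperbolic space of dimension at least three, where a quasi-isometry preserving the lifts of a closed geodesic is close to an isometry~\cite{Sch97}. His theorem was extended to other quasiconvex subgroups by Biswas and Mj~\cite{BM12} and by Biswas~\cite{Bis12}. Related results were obtained for Poincar\'e duality hyperbolic groups by Mj~\cite{Mj12}, and for free groups by Cashen and Macura~\cite{CM11}. Theorems of this type are a main input to the quasi-isometric classification of graphs of groups~\cite{MSW11,CM17}.

All of these results concern hyperbolic groups, and their proofs use the analysis or the topology of the boundary. This article shows that rigid patterns exist far more widely, including in groups whose own quasi-isometries are not understood.

\begin{definition}[Rigid pair]\label{def:rigid}
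A group pair $(G,\calp)$ is \emph{rigid} if for all $L,C,M$ there is $D$ with the following property. Each $(L,C,M)$-quasi-isometry of pairs $(G,\calp)\to(G,\calp)$ is at finite distance from left translation by a unique element of $G$, and this distance is at most $D$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group of one of the following kinds.
\begin{enumerate}
\item\label{item:ah} An acylindrically hyperbolic group with no non-trivial finite normal subgroup.
\item\label{item:linear} A non-solvable linear group in characteristic zero with connected Zariski closure and trivial center.
\item\label{item:wreath} A restricted wreath product $B\wr Q$, where $B$ is any finitely generated group and $Q$ is as in \eqref{item:ah} or \eqref{item:linear}.
\end{enumerate}
Then there is a finite collection $\calp$ of finitely generated free subgroups of $G$ such that $(G,\calp)$ is rigid. Every group pair quasi-isometric to $(G,\calp)$ is virtually isomorphic to it.
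\end{theorem}

One collection $\calp$ works for all quasi-isometry constants. The group need not be finitely presented, and in case \eqref{item:linear} it need not be discrete or have semisimple Zariski closure. Removing the normalizations gives the following.

\begin{corollary}\label{cor:virtual}
Let $G$ be finitely generated. Suppose that either $G$ is acylindrically hyperbolic, or $G$ is linear in characteristic zero, is not virtually solvable, and has no finite index subgroup with infinite center. Then $G$ is virtually isomorphic to a group with a rigid peripheral structure.
\end{corollary}

Indeed, in the first case one divides by the maximal finite normal subgroup~\cite{DGO17}. In the second case one passes to a torsion-free finite index subgroup with connected Zariski closure. Some hypothesis is needed: $\ZZ^n$ has no rigid peripheral structure (Example~\ref{ex:abelian}).

Our starting point is the \emph{coset intersection complex} $\calk(G,\calp)$ of Abbott and Mart\'inez-Pedroza~\cite{AMP}. Its vertices are the cosets in the pattern, and finitely many cosets span a simplex when their stabilizers have infinite intersection. They show that its homotopy type and its quasi-isometry type are invariants of the pair, and that for reduced pairs so is its isomorphism type. The next theorem shows that this invariant can determine the group itself.

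\begin{theorem}\label{thm:ivanov}
Let $G$ be a finitely generated acylindrically hyperbolic group with no non-trivial finite normal subgroup. The collection $\calp$ in Theorem~\ref{thm:main} can be chosen so that:
\begin{enumerate}
\item each subgroup in $\calp$ is free of rank one or two;
\item $\calk(G,\calp)$ is connected and $G$-cocompact; and
\item the natural map $G\to\Aut(\calk(G,\calp))$ is an isomorphism.
\end{enumerate}
\end{theorem}

The model for Theorem~\ref{thm:ivanov} is Ivanov's theorem on automorphisms of the curve complex~\cite{Iva97}. Deducing quasi-isometric rigidity from the rigidity of an incidence structure is a standard strategy, used for instance in~\cite{BKS08,BKMM12}, and recovering points from finite configurations in a pattern appears in~\cite{MSW11,Mj12}. In those works the incidence structure is supplied by the geometry. Here we build one that encodes the Cayley graph of $G$. Realization theorems in a similar spirit are known for Cayley graphs~\cite{LdlS22} and for quasi-isometry groups of metric spaces~\cite{HMM26}.

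The construction rests on an observation about a free product $C_1*C_2*C_3$. If three cosets $g_iC_i$ lie pairwise in cosets of the subgroups $C_i*C_j$, then they have exactly one common point. Coarse containment of cosets is preserved by every quasi-isometry of pairs, whatever its constants. A quasi-isometry therefore induces a permutation of the points of $G$, with no error. Further triples of subgroups force this permutation to commute with right multiplication by each generator. What remains is to find subgroups with no unintended containments between their cosets. For acylindrically hyperbolic groups they come from a theorem of Maher and Sisto~\cite{MS19}. For linear groups we prove that sufficiently thin Schottky limit sets admit only the obvious projective embeddings.

The peripheral structures in this article are constructed, rather than canonical, so our results do not give quasi-isometric rigidity of the groups themselves. The structures are also not almost malnormal, and the method relies on this. In particular, we do not decide whether all rigid vertex groups in JSJ decompositions of hyperbolic groups are relatively quasi-isometrically rigid in the sense of~\cite{CM17}.

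\begin{question}
Does every group as in Theorem~\ref{thm:ivanov} have a rigid peripheral structure consisting of cyclic subgroups?
\end{question}

\subsection*{Organization}
Section~\ref{sec:pairs} reduces the rigidity of a pair to that of a poset of cosets. Section~\ref{sec:poset} builds a poset with automorphism group $G$ from a family of independent subgroups. Section~\ref{sec:ah} treats acylindrically hyperbolic groups and proves Theorem~\ref{thm:ivanov}. Section~\ref{sec:linear} treats linear groups and wreath products, and completes the proof of Theorem~\ref{thm:main}.

\section{Quasi-isometries of pairs}\label{sec:pairs}

We follow the conventions of~\cite{AMP}. Finitely generated groups carry word metrics, $\caln_r(A)$ denotes the closed $r$-neighborhood of $A$, and $\Hdist$ denotes Hausdorff distance. We write $G/\calp$ for the set of left cosets of members of $\calp$.

\begin{definition}[Quasi-isometry of pairs]\label{def:qipair}
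An $(L,C)$-quasi-isometry $q\colon G\to H$ is an \emph{$(L,C,M)$-quasi-isometry of pairs} $(G,\calp)\to(H,\calq)$ if the relation $\Hdist(q(A),B)<M$ matches each $A\in G/\calp$ with some $B\in H/\calq$, and each $B\in H/\calq$ with some $A\in G/\calp$.
\end{definition}

Compositions and quasi-inverses of such maps are again quasi-isometries of pairs, with controlled constants.

\begin{definition}[Virtual isomorphism]
\emph{Virtual isomorphism} is the equivalence relation on group pairs generated by three moves:
\begin{enumerate}
\item changing $\calp$ to a finite collection that represents the same subgroups up to conjugacy and commensurability;
\item dividing by a finite normal subgroup; and
\item restricting to a finite index subgroup $H$, with peripheral structure given by the $H$-stabilizers of representatives of the $H$-orbits in $G/\calp$.
\end{enumerate}
\end{definition}

The following fact is standard; see~\cite[Lemma 2.2]{MSW11} or~\cite[Section 4]{AMP}.

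\begin{lemma}[Coarse intersections]\label{lem:coarse}
If $H$ and $K$ are subgroups of a finitely generated group and $r\geq 0$, then $\caln_r(H)\cap\caln_r(K)\subseteq\caln_R(H\cap K)$ for some $R$.
\end{lemma}

For subsets of $G$, write $A\preceq B$ if $A\subseteq\caln_r(B)$ for some $r$. A coset $gH$ is at finite Hausdorff distance from its stabilizer $gHg^{-1}$. By Lemma~\ref{lem:coarse}, therefore,
\begin{equation}\label{eq:order}
gH\preceq g'K\iff\text{a finite index subgroup of $gHg^{-1}$ lies in $g'Kg'^{-1}$.}
\end{equation}
A pair is \emph{reduced} if distinct elements of $G/\calp$ are at infinite Hausdorff distance. In that case $\preceq$ is a partial order, and we call $(G/\calp,\preceq)$ the \emph{coset poset}.

\begin{proposition}[Rigidity criterion]\label{prop:criterion}
Let $(G,\calp)$ be a reduced pair in which some two subgroups $P_1,P_2\in\calp$ have finite intersection. If $G\to\Aut(G/\calp,\preceq)$ is an isomorphism, then $(G,\calp)$ is rigid.
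\end{proposition}

\begin{proof}
Let $q$ be an $(L,C,M)$-quasi-isometry of the pair to itself. Each $q(A)$, for $A\in G/\calp$, is at finite Hausdorff distance from exactly one element of $G/\calp$, and that distance is less than $M$. Since quasi-isometries preserve and reflect $\preceq$, this defines an automorphism of the coset poset. It is given by some $\gamma\in G$. For every $g\in G$ we obtain
\[
(\gamma g)^{-1}q(g)\in\caln_M(P_1)\cap\caln_M(P_2).
\]
The set on the right is finite by Lemma~\ref{lem:coarse}, so $\dist(q(g),\gamma g)$ is bounded in terms of $M$. Finally, two left translations at finite distance induce the same automorphism of the poset, and hence are equal.
\end{proof}

\begin{proposition}\label{prop:virtual}
A group pair that is quasi-isometric to a rigid pair is virtually isomorphic to it.
\end{proposition}

\begin{proof}
Let $q\colon(H,\calq)\to(G,\calp)$ be a quasi-isometry to a rigid pair, with quasi-inverse $\bar q$. For $h\in H$, the maps $x\mapsto q(h\bar q(x))$ are quasi-isometries of $(G,\calp)$ with uniform constants. Each is therefore uniformly close to translation by an element $\rho(h)\in G$. By uniqueness, $\rho$ is a homomorphism. Evaluating at $q(1)$ shows that $\rho$ is at finite distance from $q$.

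It follows that $\rho$ has finite kernel and finite index image, and is a quasi-isometry of pairs. By \eqref{eq:order}, the collection $\rho(\calq)$ and the structure induced on $\rho(H)$ by $\calp$ agree up to conjugacy and commensurability in $\rho(H)$.
\end{proof}

\begin{example}\label{ex:abelian}
For any peripheral structure $\calp$ on $\ZZ^n$, the map $v\mapsto 2v$ is a quasi-isometry of the pair that is not close to a translation. Hence $(\ZZ^n,\calp)$ is never rigid.
\end{example}

\section{Rigid coset posets}\label{sec:poset}

In this section we isolate the property of $G$ that the construction requires, and show that it yields a rigid pair.

\begin{definition}[Independent subgroups]\label{def:independent}
Let $\Sigma$ be a finite subset of $G^n$. Non-trivial finitely generated free subgroups $C_1,\dots,C_n$ of $G$ are \emph{$\Sigma$-independent} if the following hold for each $\sigma=(s_1,\dots,s_n)\in\Sigma$.
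\begin{enumerate}
\item[(I1)] The subgroups $A_i=s_iC_is_i^{-1}$ generate their free product $F_\sigma=A_1*\dots*A_n$.
\item[(I2)] If $g\in G$ and a finite index subgroup of $gC_ig^{-1}$ lies in $F_\sigma$, then $g\in F_\sigma s_i$.
\end{enumerate}
We say that $G$ \emph{has independent subgroups} if such $C_1,\dots,C_n$ exist for all $n$ and $\Sigma$.
\end{definition}

\begin{theorem}\label{thm:poset}
If a finitely generated group $G$ has independent subgroups, then there is a finite collection $\calp$ of finitely generated free subgroups such that $(G,\calp)$ is reduced, the map $G\to\Aut(G/\calp,\preceq)$ is an isomorphism, and $(G,\calp)$ is rigid.
\end{theorem}

We use one fact about a free product $F=A_1*\dots*A_n$. Write $A_I$ for the subgroup generated by the $A_i$ with $i\in I$. Then $A_I\cap A_J=A_{I\cap J}$, and for $z\in F$,
\begin{equation}\label{eq:free}
A_I\cap zA_Jz^{-1}\neq 1\quad\Longrightarrow\quad z\in A_IA_J\ \text{ and }\ I\cap J\neq\emptyset.
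\end{equation}
To see this, replace $z$ by an element of least syllable length in $A_IzA_J$. If $z\neq1$, then for each non-trivial $w\in A_J$ the word $zwz^{-1}$ is in normal form, and its first syllable is not in $A_I$.

\subsection{The pair associated to a labeled graph}\label{sec:labeled}

Let $\Lambda$ be a finite simple graph with vertices $1,\dots,n$. Suppose that each oriented edge $(i,j)$ has a label $t_{ij}\in G$, with $t_{ji}=t_{ij}^{-1}$.

A tuple $(s_1,\dots,s_n)\in G^n$ is \emph{adapted} to a subgraph if $s_j=s_it_{ij}$ for every edge $(i,j)$ of that subgraph. A subgraph is \emph{flat} if some tuple is adapted to it. For example, every forest is flat.

Let $\Sigma$ contain one adapted tuple for each flat subgraph of $\Lambda$, and let $C_1,\dots,C_n$ be $\Sigma$-independent. For each edge set
\[
P_{ij}=\langle C_i,\ t_{ij}C_jt_{ij}^{-1}\rangle,
\]
and define
\[
\calp=\{C_1,\dots,C_n\}\cup\{P_{ij}\mid (i,j)\text{ is an edge and }i<j\}.
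\]
If $\sigma\in\Sigma$ is adapted to the edge $(i,j)$, then $s_iP_{ij}s_i^{-1}=A_i*A_j$. In particular, all members of $\calp$ are finitely generated and free. We call a coset $gC_i$ an \emph{atom of type $i$}, and a coset $gP_{ij}$ a \emph{bond of type $\{i,j\}$}.

\begin{lemma}[Incidences]\label{lem:incidence}
Let $g\in G$.
\begin{enumerate}
\item $gC_k\preceq C_i$ if and only if $k=i$ and $g\in C_i$.
\item $gC_k\preceq P_{ij}$ if and only if either $k=i$ and $g\in P_{ij}$, or $k=j$ and $g\in P_{ij}t_{ij}$.
\item The pair $(G,\calp)$ is reduced. The minimal elements of its coset poset are the atoms, and distinct bonds are incomparable. An atom of type $i$ lies below exactly one bond for each edge of $\Lambda$ at $i$, and below no other bond.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions in (1) and (2) are clearly sufficient. Suppose that $gC_k\preceq P_{ij}$, and take $\sigma\in\Sigma$ adapted to $(i,j)$. Then $s_igC_k\preceq A_i*A_j$. By \eqref{eq:order} and (I2), we have $s_ig=zs_k$ for some $z\in F_\sigma$, and a finite index subgroup of $zA_kz^{-1}$ lies in $A_i*A_j$. Now \eqref{eq:free} gives $k\in\{i,j\}$ and $z\in A_i*A_j$. Thus $g\in P_{ij}s_i^{-1}s_k$, which proves (2). The same argument with $A_i$ in place of $A_i*A_j$ proves (1).

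The bond $gP_{ij}$ lies above the atoms $gC_i$ and $gt_{ij}C_j$. By (1) and (2), it is the only element of $G/\calp$ above both. Statement (3) follows.
\end{proof}

Say that two atoms are \emph{joined} if they lie below a common bond. The next lemma recovers elements of $G$ from this relation.

\begin{lemma}[Flat cliques]\label{lem:clique}
Let $I$ span a complete subgraph of $\Lambda$ with $|I|\geq3$, and let $(s_i)$ be any tuple adapted to it. Atoms $X_i$ of types $i\in I$ are pairwise joined if and only if there is $x\in G$ such that $X_i=xs_iC_i$ for all $i\in I$. Moreover, any two of the $X_i$ determine $x$.
\end{lemma}

\begin{proof}
On $I$, two adapted tuples differ by left multiplication by a single element. We may therefore assume that the tuple lies in $\Sigma$. Write $X_i=x_is_iC_i$, so that specifying $X_i$ is the same as specifying the coset $x_iA_i$. By Lemma~\ref{lem:incidence}, $X_i$ and $X_j$ are joined exactly when $x_i^{-1}x_j\in A_i*A_j$. We must show that this holds for all pairs if and only if the cosets $x_iA_i$ have a common point. One direction is immediate. Since $A_i\cap A_j=1$, two of these cosets share at most one point.

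For the other direction, consider distinct $i,j,k\in I$ and translate so that $x_i=1$. Then
\[
x_j\in A_i*A_j,\qquad x_k\in A_i*A_k,\qquad x_j^{-1}x_k\in A_j*A_k.
\]
The retraction of $F_\sigma$ that kills $A_k$ sends $x_k$ to some $a\in A_i$. Applied to the third relation, it gives $x_j\in aA_j$. The retraction that kills $A_j$ then sends $x_j$ to $a$, and gives $x_k\in aA_k$. Hence any three of the cosets meet. Since two of them meet in a single point, all of them contain that point.
\end{proof}

\subsection{Encoding the Cayley graph}\label{sec:graph}

We now specify $\Lambda$. Let $S$ be a non-empty finite generating set of $G$. Take pairwise disjoint three-element sets $O$, $U_s$ and $V_s$, for $s\in S$. Their elements are the \emph{main vertices}; number them $1,\dots,m$, where $m\geq9$. Connect every two main vertices by an edge. Set
\[
t_{vo}=s\quad\text{and}\quad t_{ov}=s^{-1}\qquad\text{for } v\in V_s,\ o\in O,
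\]
and give all other edges between main vertices the label $1$. Then each of
\begin{equation}\label{eq:cliques}
O\cup U_s,\qquad U_s\cup V_s,\qquad V_s\cup O
\end{equation}
spans a flat clique.

To break the symmetry of the graph, add \emph{marker vertices} $w_k$ for $2\leq k\leq m-2$. The neighbors of $w_k$ are $1,\dots,k-1$, together with $m$ if $k$ is even and $m-1$ if $k$ is odd. For a marker $w$ with neighbor $j$, set $t_{wj}=t_{1j}$, where $t_{11}=1$. The following properties are immediate.
\begin{enumerate}
\item[(M1)] The marker $w_k$ has degree $k\leq m-2$, while main vertices have degree at least $m-1$.
\item[(M2)] Distinct main vertices are adjacent to distinct sets of markers.
\item[(M3)] Each marker spans a flat triangle with two main vertices.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
Let $\calp$ be the collection associated to this graph. The pair is reduced by Lemma~\ref{lem:incidence}. Let $\varphi$ be an automorphism of the coset poset. It permutes the atoms, and it preserves both the relation of being joined and the number of bonds above an atom. That number is the degree of the type of the atom. By (M1), $\varphi$ preserves each marker type. An atom of main type $i$ is joined to some atom of type $w_k$ exactly when $i$ is adjacent to $w_k$. By (M2), $\varphi$ preserves each main type as well.

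Let $T$ be one of the triples $O$, $U_s$, $V_s$. For $g\in G$, the atoms $gC_i$ with $i\in T$ are pairwise joined, and hence so are their images. By Lemma~\ref{lem:clique}, there is a unique $\varphi_T(g)\in G$ such that
\[
\varphi(gC_i)=\varphi_T(g)C_i\qquad\text{for all }i\in T.
\]
Applying the same lemma to the first two cliques in \eqref{eq:cliques} gives $\varphi_O=\varphi_{U_s}=\varphi_{V_s}$. For the third clique, apply it to the atoms $gC_v$ and $gsC_o$, where $v\in V_s$ and $o\in O$. This gives $\varphi_O(gs)=\varphi_{V_s}(g)s$. Therefore
\[
\varphi_O(gs)=\varphi_O(g)s\qquad\text{for all }g\in G,\ s\in S.
\]
It follows that $\varphi_O(g)=\gamma g$, where $\gamma=\varphi_O(1)$. Thus $\varphi$ agrees with $\gamma$ on all atoms of main type.

By (M3) and the last assertion of Lemma~\ref{lem:clique}, $\varphi$ also agrees with $\gamma$ on atoms of marker type. Each bond is the unique upper bound of two atoms, so $\varphi=\gamma$. An element of $G$ that fixes the atoms $C_1$ and $C_2$ lies in $C_1\cap C_2$. If the vertices are numbered so that $1,2\in O$, this intersection is trivial by (I1). Hence $G\to\Aut(G/\calp,\preceq)$ is an isomorphism, and Proposition~\ref{prop:criterion} shows that the pair is rigid.
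\end{proof}

\section{Acylindrically hyperbolic groups}\label{sec:ah}

Throughout this section, $G$ is a finitely generated acylindrically hyperbolic group with no non-trivial finite normal subgroup.

\subsection{Independent cyclic subgroups}

We use the following special case of the main theorem of~\cite{MS19}.

\begin{theorem}[Maher--Sisto]\label{thm:MS}
Let $\mu_1,\dots,\mu_n$ be symmetric probability measures on $G$, each supported on a finite generating set. Let $c_1,\dots,c_n$ be the positions at time $r$ of independent random walks with these step distributions. With probability tending to one as $r\to\infty$, the $c_i$ freely generate a hyperbolically embedded free subgroup of $G$.
\end{theorem}

\begin{proposition}\label{prop:ah}
For every finite $\Sigma\subset G^n$ there are $\Sigma$-independent cyclic subgroups $C_1,\dots,C_n$ such that each $F_\sigma$ is malnormal in $G$.
\end{proposition}

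\begin{proof}
Let $\mu$ be the uniform measure on a finite symmetric generating set, and let $c_1,\dots,c_n$ be given by independent $\mu$-random walks of length $r$. For $\sigma\in\Sigma$, the elements $s_ic_is_i^{-1}$ are given by independent random walks for the conjugate measures $s_i\mu s_i^{-1}$. Since $\Sigma$ is finite, for large $r$ some outcome satisfies the conclusion of Theorem~\ref{thm:MS} for all $\sigma$ at once.

Set $C_i=\langle c_i\rangle$, so that (I1) holds. Hyperbolically embedded subgroups are almost malnormal~\cite[Proposition 4.33]{DGO17}, and $F_\sigma$ is torsion-free, so it is malnormal. If a finite index subgroup of $gC_ig^{-1}$ lies in $F_\sigma$, then $gs_i^{-1}$ conjugates a non-trivial element of $F_\sigma$ into $F_\sigma$. Hence $gs_i^{-1}\in F_\sigma$, which is (I2).
\end{proof}

\subsection{The coset intersection complex}

Let $\calp$ be built as in Section~\ref{sec:poset} from the subgroups of Proposition~\ref{prop:ah}.

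\begin{lemma}\label{lem:simplices}
The maximal simplices of $\calk(G,\calp)$ are the sets consisting of one atom and all the bonds above it.
\end{lemma}

\begin{proof}
Such a set is a simplex, since the stabilizer of the atom fixes every bond above it.

Conversely, let $X\neq Y$ be cosets whose stabilizers have infinite intersection. Regard their types as sets $I$ and $J$ of one or two vertices. Together they involve at most two edges of $\Lambda$, so some $\sigma\in\Sigma$ is adapted to both. The stabilizers of $X$ and $Y$ then have the form $xA_Ix^{-1}$ and $yA_Jy^{-1}$. Malnormality gives $x^{-1}y\in F_\sigma$. By \eqref{eq:free}, the sets $I$ and $J$ meet, and we may take $x=y$. In a reduced pair a coset is determined by its stabilizer, so $I\neq J$. Hence $I\cap J=\{i\}$ for some $i$, and the intersection of the stabilizers is $xA_ix^{-1}$. This is the stabilizer of the atom $xs_iC_i$, which is equal to or below each of $X$ and $Y$.

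In particular, distinct atoms are never adjacent. Given a simplex, each pair of its vertices determines an atom as above. The stabilizers of these atoms have infinite intersection, so the atoms coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ivanov}]
The pair is rigid by Theorem~\ref{thm:poset}. Each $C_i$ is cyclic and each $P_{ij}$ is free of rank two.

By Lemma~\ref{lem:simplices}, there are finitely many orbits of maximal simplices and each is finite, so the action is cocompact. The edges of $\Lambda$ labeled $1$ form a connected spanning subgraph. Hence, for a given $g$, the atoms $gC_i$ lie in one component of $\calk(G,\calp)$. The edges from $V_s$ to $O$ show that $g$ and $gs$ give the same component. Thus the complex is connected.

An atom has finitely many neighbors, while a bond lies above infinitely many atoms. So every simplicial automorphism preserves the set of atoms. An atom is adjacent to a bond exactly when it lies below it. Therefore every simplicial automorphism is an automorphism of the coset poset, and Theorem~\ref{thm:poset} completes the proof.
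\end{proof}

\section{Linear groups and extensions}\label{sec:linear}

Elements of a linear group can have large centralizers, so the cyclic subgroups and the malnormality used above are not available in general. We use free subgroups of large rank instead.

\begin{proposition}\label{prop:linear}
Let $G$ be a finitely generated non-solvable linear group in characteristic zero with connected Zariski closure and trivial center. Then $G$ has independent subgroups.
\end{proposition}

The proof has three steps. We first show how to lift independent subgroups from a quotient. We then choose elements whose attracting points in a projective space form a configuration without symmetries. Finally, we show that high powers of these elements generate independent subgroups.

\subsection{Lifting independent subgroups}

\begin{lemma}\label{lem:lift}
Let $\pi\colon G\to Q$ be a surjective homomorphism and $\Sigma\subset G^n$ a finite set. Let $C_1,\dots,C_n$ be subgroups of $G$ on which $\pi$ is injective and whose images are $\pi(\Sigma)$-independent. Suppose that no non-trivial element of $\ker\pi$ commutes with a finite index subgroup of any $C_i$. Then $C_1,\dots,C_n$ are $\Sigma$-independent.
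\end{lemma}

\begin{proof}
The composition $A_1*\dots*A_n\to F_\sigma\to Q$ is injective. Hence (I1) holds and $\pi$ is injective on $F_\sigma$. Suppose that $gC'g^{-1}\leq F_\sigma$, where $C'$ has finite index in $C_i$. By (I2) in $Q$, we can write $g=xs_ik$ with $x\in F_\sigma$ and $k\in\ker\pi$. For $c\in C'$, the elements $s_ikck^{-1}s_i^{-1}$ and $s_ics_i^{-1}$ both lie in $F_\sigma$ and have the same image in $Q$. So $k$ commutes with $C'$, and $k=1$.
\end{proof}

\subsection{Asymmetric configurations}

Let $G$ be as in Proposition~\ref{prop:linear}. A projective transformation over a local field is \emph{proximal} if it has a simple eigenvalue whose absolute value exceeds that of all the others. The corresponding eigenline is its \emph{attracting point}, and the invariant complement is its \emph{repelling hyperplane}. We call it \emph{biproximal} if its inverse is proximal too. We use two classical facts.
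\begin{itemize}
\item There are a local field $K$, a $K$-vector space $V$ of dimension $d\geq2$, and an irreducible projective representation $\pi\colon G\to\PGL(V)$, which is the restriction of a rational representation, whose image contains a biproximal element~\cite[Sections 3 and 4]{Tits72}.
\item There is a finite index subgroup $G_0\leq G$ in which every cyclic subgroup has connected Zariski closure; any neat subgroup of finite index will do~\cite[Theorem 6.11]{Rag72}.
\end{itemize}
The second fact implies that an element commuting with a non-zero power of $\gamma\in G_0$ commutes with $\gamma$. Since the Zariski closure of $G$ is connected, $G_0$ is Zariski dense in $G$. Hence $G_0$ acts irreducibly on $V$, and finitely many non-empty Zariski open subsets of $G_0\times G_0$ always meet. We omit $\pi$ from the notation for the action on $\PP(V)$.

Points of $\PP(V)$ are in \emph{general position} if any $d$ or fewer of them are linearly independent. A projective transformation is determined by the images of $d+1$ points in general position.

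\begin{lemma}\label{lem:select}
Let $\Sigma\subset G^n$ be finite. There are finite sets $\Gamma_1,\dots,\Gamma_n\subset G_0$ of biproximal elements such that each $\Gamma_i$ has at least $d^2$ elements and has trivial centralizer in $G$, and such that the following hold for each $\sigma\in\Sigma$. Let $\delta$ range over the elements $s_i\gamma^{\pm1}s_i^{-1}$ with $\gamma\in\Gamma_i$. Let $p_\delta$ and $H_\delta$ be its attracting point and repelling hyperplane, and let $\Omega$ be the family of points $p_\delta$.
\begin{enumerate}
\item\label{item:transverse} $p_{\delta'}\notin H_\delta$ unless $\delta'=\delta^{-1}$.
\item\label{item:general} $\Omega$ is in general position.
\item\label{item:asymmetric} An element of $\PGL(V)$ that sends $d+5$ points of $\Omega$ into $\Omega$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the elements one at a time. Each choice adds two points and two hyperplanes to the configuration of each $\sigma$. At a given stage, let $\mathcal T_\sigma$ be the set of non-trivial projective transformations that send some $d+1$ of the earlier points to earlier points. It is finite and closed under inverses. We require of the new element that, for every $\sigma$, conditions \eqref{item:transverse} and \eqref{item:general} continue to hold, and that
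\begin{itemize}
\item[$(*)$] no element of $\mathcal T_\sigma$ sends a new point to an old or a new point.
\end{itemize}

To see that this is possible, fix a biproximal $\gamma_0\in G_0$. Let $p^\pm$ and $H^\pm$ be the attracting points and repelling hyperplanes of $\gamma_0^{\pm1}$. Suppose that $a,b\in G_0$ satisfy $ap^+\notin b^{-1}H^+$ and $b^{-1}p^-\notin aH^-$. As $r\to\infty$, suitable scalar multiples of $a\gamma_0^rb$ converge to a rank one map with image $ap^+$ and kernel $b^{-1}H^+$. The same holds for the inverses, with image $b^{-1}p^-$ and kernel $aH^-$. So $a\gamma_0^rb$ is eventually biproximal, and its points and hyperplanes converge to these.

Our requirements are open in the topology of $K$. It therefore suffices to find $(a,b)$ for which the limiting points and hyperplanes satisfy them. This amounts to finitely many Zariski open conditions on $(a,b)$, each of one of the following forms:
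\begin{itemize}
\item $ap^+$ avoids a proper subspace;
\item $b^{-1}p^-$ avoids a proper subspace, which may depend on $a$;
\item $aH^-$ avoids a point, or $b^{-1}H^+$ avoids a point which may depend on $a$.
\end{itemize}
Here we use that the fixed set of a non-trivial projective transformation is a finite union of proper subspaces. Each condition can be satisfied, by irreducibility. Hence all can be satisfied at once.

Given $1\neq z\in G$, we can also arrange that the new element does not commute with $z$. Since $G$ has trivial center, the condition that $ab$ does not commute with $z$ is non-empty and open. The Zariski closure of $\{\gamma_0^r\mid r\geq r_0\}$ is a closed subsemigroup, hence a group, and so contains $1$. Therefore $a\gamma_0^rb$ fails to commute with $z$ for infinitely many $r$. Centralizers are Zariski closed and so satisfy the descending chain condition. After finitely many choices, each $\Gamma_i$ has trivial centralizer and at least $d^2$ elements.

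It remains to check \eqref{item:asymmetric}. Suppose that $u\neq1$ and that there are $d+5$ pairs $(p,up)$ with both entries in $\Omega$. Order them by the stage at which the later entry was chosen. Each stage accounts for at most four pairs, so the last pair appears at a later stage than the first $d+1$. At that stage $u^{\pm1}\in\mathcal T_\sigma$, contradicting $(*)$.
\end{proof}

\subsection{Thin Schottky groups}

Fix the sets $\Gamma_i$ of Lemma~\ref{lem:select} and fix $\sigma\in\Sigma$. For a positive integer $\nu$, call the transformations $a=\pi(\delta)^\nu$ \emph{letters}, and write $p_a=p_\delta$ and $H_a=H_\delta$. In this subsection, $F$ denotes the subgroup of $\PGL(V)$ generated by all letters, and $A_i$ the subgroup generated by the letters that come from $\Gamma_i$.

We recall the ping-pong picture from~\cite{Tits72}. Choose small disjoint closed balls $B_a$ centered at the points $p_a$, with $B_b\cap H_a=\emptyset$ for $b\neq a^{-1}$. For large $\nu$, the letter $a$ contracts $\bigcup_{b\neq a^{-1}}B_b$ into the ball of radius $\varepsilon_\nu$ about $p_a$, where $\varepsilon_\nu\to0$. Hence $F$ is free on the letters, taken up to inversion. There is an equivariant topological embedding $\xi\colon\partial F\to\PP(V)$ that sends infinite words starting with $a$ into this small ball. For $1\neq x\in F$, the point $\xi(x^\infty)$ is the attracting point of $x$.

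We also need an estimate. Using operator norms, define $\kappa(u)=\|\wedge^2u\|/\|u\|^2$ for $u\in\PGL(V)$. For each letter, $\kappa(a)\to0$ as $\nu\to\infty$. There is $c>0$, independent of large $\nu$, such that $\|av\|\geq c\|a\|\|v\|$ whenever $v$ represents a point of $B_b$ with $b\neq a^{-1}$. A reduced word therefore satisfies $\|a_1\cdots a_r\|\geq c^r\prod_j\|a_j\|$, and so
\begin{equation}\label{eq:kappa}
\kappa(a_1\cdots a_r)\leq\prod_{j=1}^r c^{-2}\kappa(a_j).
\end{equation}

\begin{lemma}[Rigidity of limit sets]\label{lem:thin}
For all sufficiently large $\nu$, every $u\in\PGL(V)$ with $u\,\xi(\partial A_i)\subseteq\xi(\partial F)$ belongs to $F$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of such $u$. It is invariant under left multiplication by $F$ and right multiplication by $A_i$. Let $\ell=|\Gamma_i|\geq d^2$, and consider the $2\ell$ points $\xi(a^\infty)$, where $a$ is a letter of $A_i$. An element $u\in\mathcal E$ sends them to points that represent $2\ell$ distinct infinite words. Call $u$ \emph{balanced} if at most $\ell$ of these words start with any given letter. The Cayley tree of $F$ has a vertex at which no direction contains more than half of these ends. Hence for every $u\in\mathcal E$ there is $x\in F$ such that $x^{-1}u$ is balanced.

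\smallskip
\emph{Step 1: balanced elements converge uniformly to the identity as $\nu\to\infty$.}
Take any sequence of balanced elements $u_\nu$ with $\nu\to\infty$. After rescaling and passing to a subsequence, they converge to a non-zero linear map $w$, and the first letter $b(a)$ of the image of $a^\infty$ does not depend on $\nu$. Then $wp_a=p_{b(a)}$ whenever $p_a\notin\ker w$.

By general position, at most $d-1$ of the $p_a$ lie in $\ker w$. Since $2\ell-d+1>\ell$, balance shows that $w$ takes at least two values on the others. So $w$ has rank at least two, and the preimage of any line is a proper subspace. Each value is therefore taken at most $d-1$ times, and $w$ takes at least $(2\ell-d+1)/(d-1)\geq d$ values in $\Omega$. These values span $V$, so $w$ is invertible. It sends $2\ell\geq d+5$ points of $\Omega$ into $\Omega$, and is thus the identity by Lemma~\ref{lem:select}\eqref{item:asymmetric}.

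\smallskip
\emph{Step 2: the induced map of trees preserves labels.}
By Step 1, for large $\nu$ all balanced elements lie in a fixed compact set and preserve the first letter of every point of $\partial A_i$. Fix $u\in\mathcal E$, and let $\beta=\xi^{-1}u\,\xi\colon\partial A_i\to\partial F$. For $y\in A_i$, choose $x(y)\in F$ such that
\[
u_y=x(y)^{-1}uy
\]
is balanced. For each letter $a$ of $A_i$, the map $\beta$ sends ends in direction $a$ from the vertex $y$ to ends in direction $a$ from $x(y)$. In particular, it sends a triple of ends with center $y$ to a triple with center $x(y)$. The vertex $ya$ is the center of a triple lying entirely in direction $a$ from $y$. Hence the reduced word
\[
z=x(y)^{-1}x(ya)=u_y\,a\,u_{ya}^{-1}
\]
starts with $a$.

Since $u_y$ and $u_{ya}$ lie in a fixed compact set, the ratio $\kappa(z)/\kappa(a)$ has a positive lower bound independent of $\nu$, $u$ and $y$. If $z$ had length at least two, then for large $\nu$ the estimate \eqref{eq:kappa} would bound this ratio above by $c^{-4}\max_b\kappa(b)$, which tends to zero. So for large $\nu$ we always have $z=a$.

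It follows that $x(y)=x(1)y$ for all $y\in A_i$, and hence that $\beta$ is the restriction of $x(1)$. Thus $x(1)^{-1}u$ fixes $\xi(\partial A_i)$ pointwise. For large $\nu$ this set contains $d+1$ points in general position, so $u=x(1)\in F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Given $\Sigma$, take the sets $\Gamma_i$ from Lemma~\ref{lem:select}. Choose $\nu$ large enough that the preceding discussion applies to every $\sigma\in\Sigma$ and every $i$, and set $C_i=\langle\gamma^\nu\mid\gamma\in\Gamma_i\rangle$. By ping-pong, $\pi$ is injective on each $C_i$, and the images are free and satisfy (I1).

Suppose that $u=\pi(gs_i^{-1})$ conjugates a finite index subgroup $A'$ of $A_i$ into $F$. Then $u$ sends the attracting points of elements of $A'$ into $\xi(\partial F)$. These points are dense in $\xi(\partial A_i)$, so $u\in F$ by Lemma~\ref{lem:thin}. This is (I2) in $\pi(G)$.

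An element of $G$ that commutes with a finite index subgroup of $C_i$ commutes with a non-zero power of each $\gamma\in\Gamma_i$. Since $\Gamma_i\subset G_0$, it commutes with $\Gamma_i$, and so it is trivial. Lemma~\ref{lem:lift} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In cases \eqref{item:ah} and \eqref{item:linear}, the group has independent subgroups by Propositions~\ref{prop:ah} and~\ref{prop:linear}. In case \eqref{item:wreath}, let $\pi\colon B\wr Q\to Q$ be the projection. Given $\Sigma$, choose $\pi(\Sigma)$-independent subgroups of $Q$ and regard them as subgroups of $B\wr Q$. A non-trivial element of $\ker\pi$ has finite non-empty support, so it commutes with no infinite subgroup of $Q$. By Lemma~\ref{lem:lift}, the wreath product has independent subgroups too. In all three cases, Theorem~\ref{thm:poset} provides the rigid pair, and Proposition~\ref{prop:virtual} gives the last assertion.
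\end{proof}

\end{document}
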